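\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\bproof}{\noindent{\it Proof: }}
\newcommand{\eproof}{\ q.~e.~d.\vspace{0.15in}}
\newcommand{\Div}{\operatorname{div}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Calabi-Yau metrics with torsion on compact\\ complex manifolds of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the compact complex manifolds of dimension at least 160 which admit a Calabi-Yau with torsion metric. No symmetry or bundle structure is assumed. Apart from the locally conformally balanced case, where the equation is linear, such a metric exists if and only if there is a Gauduchon metric of positive total Bismut scalar curvature for which a conjugate of the first Chern class has degree zero. The condition is necessary in every dimension at least three. In large dimension we deduce that Calabi-Yau with torsion metrics whose Lee form is not closed survive all small deformations of the complex structure, and we obtain a cohomological criterion on balanced manifolds.
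\end{abstract}

\section{Introduction}

A Hermitian manifold $(X,J,\omega)$ of complex dimension $n$ carries exactly one Hermitian connection with totally skew-symmetric torsion, the Bismut or KT connection. The metric is called Calabi-Yau with torsion (CYT) when the Ricci form $\rho^B$ of this connection vanishes, that is, when its restricted holonomy lies in $SU(n)$. We ask which compact complex manifolds admit a CYT metric. On K\"ahler manifolds the only obstruction is the real first Chern class, by Yau's theorem.

The condition comes from the work of Strominger \cite{St} and Hull \cite{Hu}. Gutowski, Ivanov and Papadopoulos \cite{GIP} conjectured that $c_1(X)=0$ is sufficient without the K\"ahler assumption. Fino and Grantcharov \cite{FG} disproved this, and showed that existence can be lost under a small deformation. CYT metrics were then constructed on toric bundles in \cite{GGP}. Grantcharov \cite{Gr} constructed them, after a deformation of the complex structure, on all compact complex homogeneous spaces with $c_1=0$ and an invariant volume. Further results on spaces with symmetry are in \cite{Ba,La,MM}, and for pluriclosed metrics in \cite{ALL}. On a general manifold it is known that a CYT metric is conformally balanced or else forces the canonical bundle to have negative degree \cite{AI}. To our knowledge no general sufficient condition was known in the second case.

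Our main result is a necessary and sufficient condition for $n\ge160$. Suppose for simplicity that $b_1(X)=0$ and that $c_1(X)=0$ in real cohomology. Write a Chern-Ricci form as $d\tau$. The Bott-Chern class of $dJ\tau$ is an invariant of $X$, which we call the conjugate Chern class. If the Bott-Chern class $c_1^{BC}(X)$ vanishes, then $X$ is CYT exactly when it is balanced. Otherwise we prove that $X$ is CYT if and only if it has a Gauduchon metric $\omega$ with
\[
\int_X dJ\tau\wedge\omega^{n-1}=0,\qquad \int_X\rho^B(\omega)\wedge\omega^{n-1}>0 .
\]
So a system of equations is reduced to one linear condition and one concave inequality. The second integral is the Bismut degree considered in \cite{Ba}. The result is a special case of a theorem on the Dolbeault classes of Lee forms, which bears on a problem mentioned in \cite{OOS}. Necessity holds for all $n\ge3$. Our proof of sufficiency needs large dimension, and the range $3\le n<160$ remains open.

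The CYT equation becomes linear in $\omega^{n-1}$ once a real function $v$, the phase of the parallel volume form, is fixed. We choose a phase with a steep jump across a real hypersurface $\Sigma$. Near $\Sigma$ the equation then reduces to the positivity of a scalar curvature of $\Sigma$. The hypersurface is pulled back from a periodic one by a generic map into a real torus. It is so dense that it inherits positive scalar curvature from $X$. The use of interpenetrating periodic structures is suggested by high-contrast homogenization \cite{CS}, and we use the two-scale expansions of \cite{BLP}. Positivity is spread from $\Sigma$ to $X$ by a variant of the bump method of Andreotti and Grauert \cite{AG}.

In Section 2 we state the criterion and prove its necessity. Section 3 contains the local constructions of solutions. The periodic hypersurface is built in Section 4 and is transplanted to $X$ in Section 5. The proof of the main theorem is completed in Section 6, and Section 7 gives the applications.

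\section{The CYT equation and the Lee form}

\subsection{Notation}

Throughout, $X$ is compact and connected, $n\ge3$, and $Lu=i\partial\dbar u$. Every positive $(n-1,n-1)$-form is $\omega^{n-1}$ for a unique Hermitian metric \cite{Mi}, so we call such forms metrics. We fix a volume form and identify a real $(n-1,n-1)$-form $\Psi$ with the Hermitian form
\[
\Psi(\zeta)=i\zeta\wedge\bar\zeta\wedge\Psi=\Psi^{j\bar k}\zeta_j\bar\zeta_k
\]
on $(1,0)$-covectors. For a $(1,1)$-form $b$ we write $b\cdot\Psi$ for the function $b\wedge\Psi$.

A metric determines a $(0,1)$-form $\eta$ by $\dbar\Psi=\eta\wedge\Psi$, and $\eta+\bar\eta$ is its Lee form. In tensor notation $\Div\Psi=\Psi\eta$, where $(\Div\Psi)^j=\partial_{\bar k}\Psi^{j\bar k}$ is taken with respect to the volume form. Put $|\eta|^2=\Psi(\bar\eta)$. If $\rho$ is the Chern-Ricci form, then
\begin{equation}\label{basic}
i\partial\dbar\Psi=i\partial\eta\cdot\Psi+|\eta|^2,\qquad \rho^B=\rho+i\,d(\eta-\bar\eta).
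\end{equation}
The first formula is immediate, and the second is in \cite{Ga2,AI}.

Let $\alpha$ be a $\dbar$-closed $(0,1)$-form. Write
\[
i\partial\alpha=\sigma+i\beta,\qquad 2\sigma=i\,d(\alpha-\bar\alpha),\quad 2\beta=d(\alpha+\bar\alpha).
\]
The forms $\sigma,\beta$ are real, closed and of type $(1,1)$. Adding $\dbar(u+iv)$ to $\alpha$ adds $Lu$ to $\sigma$ and $Lv$ to $\beta$. The {\it scalar curvature relative to $\alpha$} is
\begin{equation}\label{S}
S(\Psi)=i\partial\dbar\Psi-|\eta|^2-\sigma\cdot\Psi=(\Re i\partial\eta-\sigma)\cdot\Psi .
\end{equation}
It satisfies
\begin{equation}\label{conf}
S(e^f\Psi)=e^f\big(S(\Psi)+Lf\cdot\Psi\big).
\end{equation}
It is concave in $\Psi$, since
\begin{equation}\label{sup}
|\eta|^2=\sup_\zeta\big(2\Re(i\zeta\wedge\dbar\Psi)-\Psi(\zeta)\big).
\end{equation}

A metric is Gauduchon if $\partial\dbar\Psi=0$, and every conformal class contains one \cite{Ga1}. For such a metric the equation $Lf\cdot\Psi=\varphi$ is solvable exactly when $\int\varphi=0$. We also use the duality between $H^{1,1}_{BC}$ and the Aeppli group $H^{n-1,n-1}_A$ \cite{Sc}. It implies that a real $(1,1)$-form which pairs to zero with all $\partial\dbar$-closed forms is of the form $Lu$.

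\subsection{The criterion}

\begin{theorem}\label{lee}
Let $\alpha$ be a $\dbar$-closed $(0,1)$-form such that $[\beta]\ne0$ in $H^{1,1}_{BC}(X,\R)$. Consider the following statements.

(A) There is a metric whose form $\eta$ lies in the Dolbeault class of $\alpha$.

(B) There is a Gauduchon metric with $\int\beta\cdot\Psi=0$ and $\int S(\Psi)>0$.

\noindent Then (A) implies (B). If $n\ge160$, then (B) implies (A).
\end{theorem}

Call $\alpha$ {\it canonical} if $-2\sigma$ is a Chern-Ricci form. The canonical forms are the forms $i\tau^{0,1}$ with $\tau$ a real primitive of a Chern-Ricci form. So they exist exactly when $c_1(X)=0$ in real cohomology. For them $2\beta=\pm dJ\tau$, and $2\int S(\Psi)=\int\rho^B\wedge\Psi$ for every Gauduchon metric.

\begin{theorem}\label{main}
A compact complex manifold of dimension $n\ge160$ admits a CYT metric if and only if there is a canonical form $\alpha$ for which one of the following holds.

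i) $\beta=0$, and the linear equation $d\Psi=(\alpha+\bar\alpha)\wedge\Psi$ has a positive solution.

ii) $[\beta]\ne0$ in $H^{1,1}_{BC}(X,\R)$, and there is a Gauduchon metric $\omega$ with $\int\beta\wedge\omega^{n-1}=0$ and $\int\rho^B(\omega)\wedge\omega^{n-1}>0$.

\noindent If $b_1(X)=0$, the canonical forms lie in one Dolbeault class. In this case $[\beta]=0$ if and only if $c_1^{BC}(X)=0$, and i) says that $c_1^{BC}(X)=0$ and $X$ is balanced.
\end{theorem}

\noindent{\it Proof, assuming Theorem \ref{lee}: } By (\ref{basic}), the form $\eta$ of a CYT metric is $\dbar$-closed and canonical. Conversely, if $\eta$ has these properties, then $\rho^B=Lu$ for some $u$. Replacing $\omega$ by $e^f\omega$ adds $(n-2)Lf$ to $\rho^B$, so a conformal change gives a CYT metric. Thus $X$ is CYT exactly when (A) holds for some canonical $\alpha$.

If $[\beta]\ne0$, apply Theorem \ref{lee}. If $[\beta]=0$, we may assume $\beta=0$. Let $\eta=\alpha+\dbar(u+iv)$. The imaginary part of the first formula in (\ref{basic}) gives $Lv\cdot\Psi=0$. So $v$ is constant and $e^{-u}\Psi$ solves the equation in i).

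Finally let $b_1=0$. If a $\dbar$-closed form has $\sigma=0$ or $\beta=0$, then its imaginary or real part is closed, hence exact, and the form is $\dbar$-exact. This gives the last assertions. \eproof

Case i) is the case of locally conformally balanced metrics. It is a linear problem of the kind treated by currents in \cite{Mi,Ot}.

\subsection{Necessity}

\noindent{\it Proof that (A) implies (B): } We may assume that the metric $\Psi$ in (A) is Gauduchon and that $\alpha=\eta$. Then $S(\Psi)=0$, and (\ref{basic}) gives
\begin{equation}\label{traces}
\beta\cdot\Psi=0,\qquad (\sigma+i\bar\alpha\wedge\alpha)\cdot\Psi=0 .
\end{equation}
If (B) fails, $\Psi$ maximizes $\int S$ among Gauduchon metrics for which $\beta$ has degree zero. By (\ref{sup}) and Stokes' theorem, the derivative of $\int S$ in a direction $\dot\Psi$ is $\int(\sigma+i\bar\alpha\wedge\alpha)\cdot\dot\Psi$. By duality,
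\[
\sigma+i\bar\alpha\wedge\alpha=\kappa\beta+Lu
\]
for some constant $\kappa$ and function $u$, and (\ref{traces}) shows that $u$ is constant. Hence $\bar\alpha\wedge\alpha$ is closed, which gives $\bar\alpha\wedge\partial\alpha=0$. Since $i\partial\alpha=(\kappa+i)\beta-i\bar\alpha\wedge\alpha$, we get $\bar\alpha\wedge\beta=0$. Where $\alpha\ne0$, the real form $\beta$ is therefore a multiple of $i\bar\alpha\wedge\alpha$, and it vanishes by (\ref{traces}). It also vanishes in the interior of $\{\alpha=0\}$. So $\beta\equiv0$, a contradiction. \eproof

\section{Solutions given by potentials}

Put $\bar D=\dbar-\alpha\wedge$ and $D=\partial-\bar\alpha\wedge$. Then $\bar D^2=0$ and $D\bar D+\bar DD=-2\beta\wedge$. So for a real $(n-2,n-2)$-form $\gamma$,
\begin{equation}\label{pot}
\beta\wedge\gamma=0\quad\Longrightarrow\quad \Psi=iD\bar D\gamma\ \hbox{ is real and }\ \bar D\Psi=0 .
\end{equation}
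To prove (A) we shall replace $\alpha$ by $\alpha+i\dbar v$ and $\beta$ by $\beta_v=\beta+Lv$ for a suitable real $v$, and find a positive $\Psi$ of this form. This replacement does not change $S$.

\subsection{Propagation of positivity}

We say that $A$ is {\it tangent} to the hyperplane $E=\ker\zeta\subset T^{1,0}_xX$ if $\zeta\wedge A=0$. Then $A$ is a Hermitian tensor on $E$.

\begin{lemma}\label{alg}
Let $b$ be a real $(1,1)$-form.

a) If $b$ has rank at least 3, then $b\wedge$ maps the real $(n-2,n-2)$-forms onto the real $(n-1,n-1)$-forms.

b) Let $b|_E$ have rank at least 3, and let $A$ be tangent to $E=\ker\zeta$ with $b\cdot A=0$. Then there is a real $\Gamma$, depending smoothly on the data, with $b\wedge\Gamma=0$ and $i\zeta\wedge\bar\zeta\wedge\Gamma=A$.
\end{lemma}

\bproof Part a) is dual to the injectivity of $b\wedge$ on $(1,1)$-forms. Take $b$ diagonal with $b_1b_2b_3\ne0$. The equation $b\wedge T=0$ gives $b_lT_{j\bar k}=0$ for distinct $j,k,l$, and $b_kT_{j\bar j}+b_jT_{k\bar k}=0$ for $j\ne k$. So $T=0$.

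For b), the annihilator of the image of $\Gamma\mapsto(b\wedge\Gamma,\,i\zeta\wedge\bar\zeta\wedge\Gamma)$ consists of the pairs $(T,T')$ with $b\wedge T+i\zeta\wedge\bar\zeta\wedge T'=0$. Restriction to $E$ gives $T|_E=0$. The terms containing exactly one of $\zeta,\bar\zeta$ then give $T=c\,i\zeta\wedge\bar\zeta$. The remaining condition is $T'|_E=-c\,b|_E$. These pairs form a space of constant dimension, and they annihilate $(0,A)$. \eproof

\begin{definition}
A real $(1,1)$-form $b$ and a function $u$ are {\em admissible} on $E$ if $b|_E$ has rank at least 3 and, for every $(r_1,r_2)\ne0$ with $r_1\ge0$, the form $r_1Lu+r_2b$ is positive on some vector of $E$.
\end{definition}

This is an open condition. By separation of convex cones in the plane, it implies that there is a tangent $A$, positive definite on $E$, with $b\cdot A=0$ and $Lu\cdot A>0$.

\begin{lemma}\label{bump}
Let $K$ be a closed set and let $u|_K$ have a local maximum at $x$. Assume that $(b,u)$ is admissible on $\ker\partial u(x)$ if $du(x)\neq0$, and on every hyperplane at $x$ if $du(x)=0$. Then there is a real $\gamma$, supported near $x$, with $b\wedge\gamma=0$ and the following property. The form $\Re(iD\bar D\gamma)$ is positive definite at some point of $K$, and is semipositive outside a compact set disjoint from $K$.
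\end{lemma}

\bproof Use coordinates $z$ centered at $x$. Suppose first that $du(x)=0$. Choose a small $\delta>0$ such that $u-\delta|z|^2$ has nondegenerate real Hessian at $x$. For a small linear function $l$, the function $u-\delta|z|^2+l$ has a local maximum on $K$ at a point close to $x$. If these points were critical for all small $l$, they would fill a neighborhood of $x$. Then $u$ would have a true local maximum at $x$, although $Lu$ has a positive direction. So after a perturbation we may assume $du(x)\ne0$.

Put $u_1=u-u(x)-\delta|z|^2+\delta'$ with $\delta$ small. Near $x$ choose $A$ tangent to $\ker\partial u_1$ and positive definite on it, with $b\cdot A=0$ and $Lu_1\cdot A>0$. Let $\Gamma$ be given by Lemma \ref{alg} for $\zeta=\partial u_1$. Neither depends on $\delta'$. Let $\chi(s)=e^{-1/s}$ for $s>0$ and $\chi(s)=0$ otherwise. Then
\[
\Re iD\bar D(\chi(u_1)\Gamma)=\chi''A+\chi'\big(Lu_1\wedge\Gamma+2\Re(i\partial u_1\wedge\bar D\Gamma)\big)+\chi\Re iD\bar D\Gamma .
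\]
On $\zeta=\zeta_0+c\,\partial u_1$, with $\zeta_0$ in a complement of $\partial u_1$, this is at least
\[
c_0\big(\chi''|\zeta_0|^2+\chi'|c|^2\big)-C\chi'|\zeta_0|\,|\zeta|-C\chi|\zeta|^2 .
\]
Since $\chi'/\chi''$ and $\chi/\chi'$ tend to zero with $s$, the form is positive definite where $0<u_1<\delta_1$, for some $\delta_1>0$. Take a small ball $|z|\le r$ and $0<\delta'<\delta r^2/4$, so that $u_1<\delta_1$ on the ball. Multiply $\chi(u_1)\Gamma$ by a cutoff supported in the ball and equal to 1 for $|z|\le r/2$. Semipositivity can fail only on $\{r/2\le|z|\le r,\ u_1\ge0\}$, which misses $K$. \eproof

We use the lemma as follows. Let $K$ be the set of points at which no semipositive solution of $\bar D\Psi=0$ is definite. It is closed, and on any compact set disjoint from $K$ some semipositive solution is definite. Adding a large multiple of this solution to the one given by the lemma with $b=\beta$ produces a contradiction. So no function $u$ as in the lemma exists. If $K$ is empty, a finite sum of solutions is positive definite on $X$.

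\subsection{Solutions near a real hypersurface}

Let $\Sigma=\{h=0\}$ be a regular level set, and suppose that $Lh$ has rank at least 3 on $\ker\partial h$ along $\Sigma$.

\begin{definition}
A {\em Levi-null metric} on $\Sigma$ is a real $(n-1,n-1)$-form $A$ defined near $\Sigma$, which is tangent to $\ker\partial h$, is positive definite on it, and satisfies $Lh\cdot A=0$.
\end{definition}

Differentiating $A^{j\bar k}h_j=0$ gives
\begin{equation}\label{levi}
\partial h(\Div A)=-Lh\cdot A
\end{equation}
for any tangent $A$. So for a Levi-null metric $\Div A=A\eta$, with $\eta$ determined modulo $\dbar h$. We define $S(A)$ by the first expression in (\ref{S}). Formula (\ref{conf}) remains valid.

\begin{proposition}\label{wall}
Suppose there are Levi-null metrics $A_\pm$ and real functions $v_\pm$ such that $S(A_\pm)>0$ and $\pm\beta_{v_\pm}\cdot A_\pm>0$ on $\Sigma$. Let $v_1$ be any real function and put $v=v_1+\lambda h$. For large $\lambda$ the equation $\dbar\Psi=(\alpha+i\dbar v)\wedge\Psi$ has a semipositive solution, supported in $\{|h|\le C/\lambda\}$ and positive definite along $\Sigma$.
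\end{proposition}

\bproof We first work with $A=A_+$. Let $D,\bar D$ be the operators of $\alpha+i\dbar v$, and $D_+,\bar D_+$ those of $\alpha_+=\alpha+i\dbar v_+$. Put $t=v-v_+$, so that $\bar D=\bar D_+-i\dbar t\wedge$. By Lemma \ref{alg} b) there is $\Gamma_0$ near $\Sigma$ with $Lh\wedge\Gamma_0=0$ and $i\partial h\wedge\dbar h\wedge\Gamma_0=A$. Since $\beta_v/\lambda\to Lh$, Lemma \ref{alg} a) gives forms $\Gamma$ with $\beta_v\wedge\Gamma=0$ which tend smoothly to $\Gamma_0$ as $\lambda\to\infty$.

For a compactly supported function $m$, the form $\Psi_m=\lambda^{-2}iD\bar D(m(t)\Gamma)$ is a solution by (\ref{pot}). Using $Lt\wedge\Gamma=-\beta_{v_+}\wedge\Gamma$, we find
\begin{align*}
\lambda^2\Psi_m={}&(m+m'')\,i\partial t\wedge\dbar t\wedge\Gamma+2\Re\big(i(m'+im)\,\partial t\wedge\bar D_+\Gamma\big)\\
&+m\Re(iD_+\bar D_+\Gamma)-m'\beta_{v_+}\wedge\Gamma .
\end{align*}
Put $a=\eta_A-\alpha_+$ and $|a|^2=A(\bar a)$. Because $Lh\wedge\Gamma_0=0$, we have
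\begin{align*}
i\partial h\wedge\dbar h\wedge\bar D_+\Gamma_0&=\bar D_+A=a\wedge A,\\
i\partial h\wedge\dbar h\wedge\Re(iD_+\bar D_+\Gamma_0)&=\Re(iD_+\bar D_+A)=S(A)+|a|^2 .
\end{align*}
Evaluate $\Psi_m$ on $\zeta=\zeta_0+c\,\partial t$, with $\zeta_0$ in a fixed complement of $\partial h$. The result is
\begin{align}
&(m+m'')A(\zeta_0)-2\Re\big(\bar c\,(m'+im)\,i\zeta_0\wedge a\wedge A\big)\nonumber\\
&\qquad+|c|^2\big(m\,S(A)+m|a|^2-m'\beta_{v_+}\cdot A\big),\label{limit}
\end{align}
up to an error $o(1)\big((|m|+|m'|+|m''|)|\zeta_0|^2+(|m|+|m'|)|c|^2\big)$.

Consider an interval on which $m=e^\ell$, with
\begin{equation}\label{ell}
\ell'\le\mu,\qquad|\ell''|\le\mu(1+\ell'^2).
\end{equation}
There $m+m''\ge(1-\mu)m(1+\ell'^2)$ and $|m'+im|^2=m^2(1+\ell'^2)$. By the Cauchy-Schwarz inequality, (\ref{limit}) is at least
\[
\mu\,m(1+\ell'^2)A(\zeta_0)+m|c|^2\Big(S(A)-\frac{2\mu}{1-2\mu}|a|^2-\ell'\beta_{v_+}\cdot A\Big).
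\]
Fix $\mu$ small. For large $\lambda$ we obtain on that interval
\begin{equation}\label{lower}
\Psi_m(\zeta)\ge c_0\,m\big((1+\ell'^2)|\zeta_0|^2+(1+|\ell'|)|c|^2\big),
\end{equation}
with $c_0>0$ independent of $m$.

Let $T$ be large. Choose $m$ satisfying (\ref{ell}) wherever it is positive, as follows. It equals 1 on $[0,T]$, it is a fixed multiple of $e^{\mu t}$ for $t\ll0$, and it vanishes beyond a point $T_1>T$. For the last piece take $\ell=-\varphi(\mu'(t-T))/\mu'$ with $\mu'$ small, where $\varphi(s)$ is nondecreasing, zero for $s\le0$, and equal to $1/(1-s)$ near $s=1$. Now cut $m$ off on $[-T/2-1,-T/2]$. Then $\Psi_m$ is semipositive except over this interval, where it is $O(e^{-\mu T/2})(|\zeta_0|^2+|c|^2)$.

Repeat the construction with $A_-$, $t_-=v-v_-$ and the function $m(-t_-)$. The difference $t-t_-$ is a fixed function, so the two norms $|\zeta_0|^2+|c|^2$ are uniformly equivalent. For large $T$, each solution satisfies (\ref{lower}) with $m=1$ on the set where the other may fail to be semipositive. Choose $T$ and then $\lambda$ large. The sum of the two solutions has the required properties. \eproof

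\section{A periodic hypersurface}

We begin with a Runge-type property.

\begin{lemma}\label{runge}
Let $\Delta$ be a real second order elliptic operator without constant term on a compact connected manifold of dimension at least 2. Let $B$ be an open ball and $x\notin B$. The functions $w$ with $\Delta w$ supported in $B$ realize every 2-jet at $x$ which satisfies $\Delta w(x)=0$.
\end{lemma}

\bproof Let $l$ be a functional on 2-jets at $x$ which annihilates these functions. It annihilates the constants, so $l=\Delta^*g$ for a distribution $g$. Then $g$ annihilates every function supported in $B$ and orthogonal to $\ker\Delta^*$. After subtracting an element of $\ker\Delta^*$, we have $g=0$ on $B$. By unique continuation \cite{Ar}, $g$ is supported at $x$. Since $l$ has order two, $g$ is a multiple of $\delta_x$. \eproof

In this section $\mu=1/100$.

\begin{lemma}\label{block}
Let $P_1,\dots,P_q$ be rational 2-planes in $\R^5$. There is a smooth function $U:T^5\to[-1,1]$ with the following properties.

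a) The Hessian of $U$ vanishes nowhere.

b) $U>1-\mu$ where $\Delta U<0$, and $U<-1+\mu$ where $\Delta U>0$.

c) For each $j$ there are tori $P_j^\pm$ parallel to $P_j$, near which $U=\pm(1-cd^2)$. Here $c>0$ and $d$ is the distance to the torus.
\end{lemma}

\bproof Generic translates $P_j^\pm$ are pairwise disjoint. Solve $\Delta u=\sum_j(\delta_{P_j^-}-\delta_{P_j^+})$. Then $u\to\pm\infty$ at $P_j^\pm$. Take $R>300$ so large that $\{|u|\ge R-3\}$ lies in disjoint tubular neighborhoods of the tori, of radius less than 1. Apply Lemma \ref{runge} to a ball in $\{u>R+2\}$. Trace-free Hessians form a space of dimension $14>5$. So by Sard's theorem we may perturb $u$ slightly, keeping it harmonic on $\{|u|\le R+1\}$, so that its Hessian does not vanish there.

Let $\vartheta$ be smooth and convex, with $\vartheta(s)=0$ for $s\le-1$ and $\vartheta(s)=s$ for $s\ge1$. Near $P_j^+$ replace $u$ by $u-\vartheta(u-R+d^2)$. This equals $u$ where $u\le R-2$, and $R-d^2$ where $u\ge R+1$. Its Laplacian is negative where $\vartheta'>0$, and there its value lies in $(R-3,R]$. Where $\vartheta'=0$ it has the same Hessian as $u$. Proceed symmetrically near $P_j^-$ and divide by $R$. \eproof

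Let $H$ be a function on $T^{50}$ with regular level set $\Sigma_0=\{H=0\}$. Mean values on $\Sigma_0$ are taken with respect to the measure $\delta(H)dy$, normalized to have mass one. A vector field or a Hermitian matrix field $\mathcal A^{ab}(y)$ on $\Sigma_0$ is {\it tangent} if it annihilates $dH$. We extend such fields so that they are tangent to the nearby levels. The divergence $\partial_b\mathcal A^{ab}$ along $\Sigma_0$ does not depend on the extension, and has mean zero. A {\it stress} is a tangent Hermitian field with zero divergence on $\Sigma_0$. A stress satisfies $\nabla^2H\cdot\mathcal A=0$ there. We regard real Hessians as Hermitian forms on $\C^{50}$.

\begin{proposition}\label{cell}
Let $\mathcal G$ be a compact set of positive definite Hermitian matrices of order 50. There is a function $H$ on $T^{50}$, with 0 as a regular value, such that:

a) $\nabla^2H$ has at least 5 negative eigenvalues on $\{H\ge-\mu\}$ and at least 5 positive eigenvalues on $\{H\le\mu\}$.

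b) For $G\in\mathcal G$ there is a stress $\mathcal A(G,y)$ with mean $G$, smooth in $G$ and positive definite on $T\Sigma_0\otimes\C$.

c) Let $e:\Sigma_0\to\C^{50}$ have mean zero, and let $\Im e$ be tangent and divergence-free. Then $e$ is the divergence of a tangent Hermitian field.

d) Every real function on $\Sigma_0$ with mean zero is the divergence of a tangent vector field. It is also of the form $\nabla^2W\cdot\mathcal A(G,y)$.

\noindent The solutions in c) and d) are given by continuous linear operators, smooth in $G$.
\end{proposition}

\bproof Write $\C^{50}=(\C^5)^{10}$. The vectors with coordinates in $\mathbb Q(i)$ are dense. So we can choose finitely many of them, $\xi_l$, such that $\mathcal G$ lies in the interior of the cone generated by the $\xi_l\otimes\bar\xi_l$. Each of the ten blocks of each $\xi_l$ lies in the complexification of a rational 2-plane. Apply Lemma \ref{block} to these planes, and put
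\[
H=\sum_{b=1}^{10}U_b-t_0,\qquad U_b=U(y_b),
\]
where $t_0$ is a sufficiently small regular value of the sum.

Write $\Delta U=m^--m^+$, where $m^\pm\ge0$ are the two smooth parts with disjoint supports. At a given point call a block {\it top} if $m^+>0$, {\it bottom} if $m^->0$, and {\it middle} otherwise. A block which is not bottom contributes a negative eigenvalue to $\nabla^2H$. On $\{H\ge-\mu\}$ at most five blocks are bottom. This and the symmetric argument prove a).

\smallskip
{\it Stresses along flat tori.} For each $l$ take the tori parallel to the planes of $\xi_l$, with sign $+$ in five blocks and sign $-$ in the other five. Near their product $H$ is invariant along $\xi_l$. Since $t_0$ is small, $H$ has zeros there. Let $\varphi_l\ge0$ be supported in this region, invariant along the tori, and of mean one on $\Sigma_0$. Then $\varphi_l\,\xi_l\otimes\bar\xi_l$ is a stress with mean $\xi_l\otimes\bar\xi_l$. To prove b) it therefore suffices to find one positive definite stress. We then combine a small multiple of it with these stresses.

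\smallskip
{\it A positive definite stress.} For two blocks define a semipositive tensor by
\[
E_{bb'}(\zeta)=|\zeta_b\otimes\nabla U_{b'}-\nabla U_b\otimes\zeta_{b'}|^2 .
\]
It is tangent, and $\Div E_{bb'}=-\Delta U_{b'}\nabla U_b-\Delta U_b\nabla U_{b'}$. For a set $B=\{b,b',c,c'\}$ of four blocks put
\[
w_{bb'}=2m_c^+m_{c'}^++m_c^+m_{c'}^-+m_c^-m_{c'}^++2m_c^-m_{c'}^- .
\]
This is independent of $y_b$ and $y_{b'}$. Expanding gives
\[
\sum_{b'\in B\setminus b}w_{bb'}\Delta U_{b'}=6\prod_{c\in B\setminus b}m_c^--6\prod_{c\in B\setminus b}m_c^+ .
\]
Put $H_B=\sum_{b\in B}U_b$. Where $|H_B|<2-3\mu$, no three blocks of $B$ are all top or all bottom, so the right side vanishes. Let $\chi\ge0$ be supported in this range and positive on $[-3/2,3/2]$. Then
\[
\chi(H_B)\sum_{\{b,b'\}\subset B}w_{bb'}E_{bb'}
\]
is a semipositive stress.

Consider a point of $\Sigma_0$ with at most two middle blocks. It has at least three top and three bottom blocks. Every pair $b,b'$ can then be completed to a set $B$ with $\chi(H_B)w_{bb'}>0$. Indeed, add a top and a bottom block if $|U_b+U_{b'}|\le1$, and two blocks of the sign opposite to $U_b+U_{b'}$ otherwise. If at least two of the gradients $\nabla U_b$ are nonzero, the common kernel of all $E_{bb'}$ is $\C\,dH$. So the sum of our stresses is definite at such a point.

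Let $K\subset\Sigma_0$ be the closed set where no semipositive stress is definite. We have shown that $K\subset K_1\cup K_2$. Here $K_1$ is the closed set of points with at least three middle blocks, and $K_2$ is the set where exactly one $\nabla U_b$ is nonzero.

We now use Lemma \ref{bump} in a tube domain. Write $\Sigma_0$ locally as a graph $y_{50}=g(y')$, and regard $y'$ as twice the real part of a point of $\C^{49}$. Take $\alpha=0$ and $b=Lg$. The proof of the lemma applies to data invariant under imaginary translations, with perturbations and cutoffs depending on $y'$ only. It gives a form $i\partial\dbar\gamma$ which is closed and annihilates $Lg$. The push-forward of this tensor to the graph is a stress. Hyperplanes in $\C^{49}$ correspond to subspaces of codimension two in $\C^{50}$. On them $\nabla^2H$ has rank at least 6, by a). So, by the argument following Lemma \ref{bump}, $u|_K$ cannot have a local maximum at a point where
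\begin{equation}\label{three}
r_1\nabla^2u+r_2\nabla^2H\ \hbox{ has at least 3 positive eigenvalues}
\end{equation}
for all $(r_1,r_2)\ne0$ with $r_1\ge0$.

Suppose that $y\in K\setminus K_1$. Let $u=\sum|\nabla U_b|^2$, the sum being over the nine blocks which are critical at $y$. Then $u=0$ on $K$ near $y$. At $y$ its Hessian is semipositive of rank at least 9. Together with a) this gives (\ref{three}), a contradiction. So $K\subset K_1$.

Now choose $\psi$ on $T^5$ with $\Delta\psi>0$ on the proper closed subset $\{\Delta U=0\}$, and put $u=\sum\psi(y_b)$. For $r_1>0$ the form in (\ref{three}) has positive trace on each middle block. For $r_1=0$ we use a). So (\ref{three}) holds on $K_1$. Hence $K$ is empty, and b) follows.

\smallskip
{\it The linear equations.} By a) and Morse theory, $T^{50}$ is obtained from $\Sigma_0$ by attaching cells of dimension at least 5. So $\Sigma_0$ is connected and $\pi_1(\Sigma_0)=\pi_1(T^{50})$. This gives d), because $W\mapsto\nabla^2W\cdot\mathcal A=\partial_a(\Re\mathcal A^{ab}\partial_bW)$ is a self-adjoint elliptic operator on $\Sigma_0$.

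For c) write the unknown as $B_1+iB_2$, with $B_1$ symmetric and $B_2$ skew. The field $\Im e$ corresponds to a closed 48-form on $\Sigma_0$. It pairs to zero with the forms $dy_a$, which span $H^1(\Sigma_0)$. So it is exact, and this gives $B_2$.

Let $\mathrm{II}$ be the second fundamental form of $\Sigma_0$, which has rank at least 8. The normal part of $\Div B_1=\Re e$ prescribes the component of $B_1$ along $\mathrm{II}$. The operator for the remaining components is adjoint to $V\mapsto\mathrm{sym}\nabla V \bmod \mathrm{II}$ on tangent fields. The symbol of the latter is injective, since symmetric products of two vectors have rank at most 2. So the equation is solvable when $\Re e$ is orthogonal to the infinitesimal bendings of $\Sigma_0$. A connected Euclidean hypersurface whose second fundamental form has rank at least 3 everywhere has only trivial infinitesimal bendings \cite{DR}. The lift of $\Sigma_0$ to $\R^{50}$ is connected, and a periodic Killing field is constant. So the only condition is that $\Re e$ have mean zero. \eproof

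\section{Hypersurfaces of positive scalar curvature}

From now on $n\ge160$.

\subsection{Periodic structures on $X$}

By Thom's transversality theorem, choose a smooth map $\phi:X\to\R^{50}$ such that
\[
p=\partial\phi:T^{1,0}X\to\C^{50}
\]
is transverse to the strata of constant rank. Rank at most 48 has real codimension $4(n-48)>2n$. So $p$ is onto outside a compact submanifold $Z$ of real dimension 98, on which it has rank 49. If $Z$ is empty, the steps concerning $Z$ below are omitted. We call the vectors in $\ker p$ {\it slow}.

Functions and tensors depending on $(x,y)\in X\times T^{50}$ will be evaluated at $y=\phi(x)/\eps$. We write $\nabla^2W$ for the Hessian in $y$, pulled back by $p$. It vanishes on slow vectors, and $L(\eps^2W)=\nabla^2W+O(\eps)$.

Let $H$ be given by Proposition \ref{cell}. The pull-back $\nabla^2H$ has at least 4 eigenvalues of each sign on $\{|H|\le\mu\}$. We need Yomdin's quantitative Sard theorem \cite[Theorem 1.1]{Yo}. For a function of $C^{4n}$-norm at most $R\geq1$ on $X$, it shows that the values taken where the gradient is at most $\gamma\le1$ form a set of measure at most $C(\gamma R)^{1/2}$. For $H(\phi/\eps)$ we have $R=O(\eps^{-4n})$. So we can fix $t_\eps\in[0,\eps^3]$ such that
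\begin{equation}\label{sard}
h=H(\phi/\eps)-t_\eps\quad\hbox{satisfies}\quad|dh|\ge\eps^{4n+8}\ \hbox{ on }\ \Sigma=\{h=0\}.
\end{equation}
For small $\eps$, the form $Lh$ is indefinite of rank at least 6 on every hyperplane at every point of $\Sigma$.

Let $\Psi$ be a metric and $x\notin Z$. Put $G=p\Psi p^*$ and $\Lambda=\Psi p^*G^{-1}$. Then $p\Lambda=\mathrm{Id}$, and $\Psi-\Lambda G\Lambda^*$ is a positive definite tensor on $\ker p$. If $G\in\mathcal G$, define
\begin{equation}\label{A0}
A_0(x,y)=\Lambda\,\mathcal A(G,y)\,\Lambda^*+(\Psi-\Lambda G\Lambda^*).
\end{equation}
This tensor is tangent to $\ker(dH\circ p)=\ker\partial h$ and positive definite on it. Its mean over $\Sigma_0$ is $\Psi$, and $\nabla^2H\cdot A_0=0$ on $\Sigma_0$. By Proposition \ref{cell} d), for any real function $\Phi(x,y)$ with mean $\bar\Phi(x)$ there is a function $W(x,y)$ such that
\begin{equation}\label{corr}
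\Phi+\nabla^2W\cdot A_0=\bar\Phi\quad\hbox{for }y\in\Sigma_0 .
\end{equation}

\subsection{Transfer of positivity to the hypersurface}

\begin{proposition}\label{transfer}
Let $\Psi$ be a metric and $b$ a real $(1,1)$-form, with $S(\Psi)>0$ and $b\cdot\Psi>0$ on $X$. There is a compact set of positive matrices with the following property. If $\mathcal G$ contains it and $\eps$ is small, then $\Sigma$ has a Levi-null metric $A$, and there is a function $f$, such that $S(A)>0$ and $(b+Lf)\cdot A>0$ on $\Sigma$.
\end{proposition}

\bproof By (\ref{conf}) it suffices to find $A$, $f_1$ and $f$ with $S(A)+Lf_1\cdot A>0$ and $b\cdot A+Lf\cdot A>0$. Formula (\ref{A0}) is not available near $Z$. So we first create a very large surplus of positivity there.

\smallskip
{\it Step 1: the neighborhood of $Z$.} Use the Hermitian metric for which $\Psi$ is the identity tensor. Let $r$ be the distance to $Z$ and put $s=r^2/\delta^2$. Let $\Pi_V$ be the tensor of the orthogonal projection onto a complex subspace $V$. If $\dim V\ge n-51$, then $Lr^2\cdot\Pi_V\ge\dim V-49-O(r)$. So on a fixed neighborhood $\{r\le r_0\}$,
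\begin{equation}\label{trace}
Ls\cdot\Pi_V\ge50\,\delta^{-2}.
\end{equation}
Let $\Pi=\Pi_{\ker p}$. Near a point of $Z$, 49 of the covectors $\partial\phi^a$ are independent. By transversality, the component of the last one orthogonal to them has length comparable to $r$. Hence $|\nabla^j\Pi|\le C_jr^{-j}$.

Let $M(s)\ge0$ be smooth for $s>1$, zero for $s\ge4$, and equal to $(s-1)^{-2}$ near $s=1$. Let $w$ be $\delta$ times the projection to $\ker p$ of the $(1,0)$-gradient of $s$, so that $|w|^2\le s$. On $\{s>1\}$ put
\[
\Psi_M=\Psi+M\Pi+M^2\big(|w|^2\Pi-w\otimes\bar w\big).
\]
We have added only slow terms, so $G$ and $\Lambda$ are unchanged. The last bracket is $|w|^2\Pi_V$ with $V=\ker p\cap\ker\partial s$. Thus $\Psi_M(\partial s)=\delta^{-2}(s+M|w|^2)$. If $F(s)$ satisfies $F'>0$ and $0\le-F''/F'\le2/s+M$, then (\ref{trace}) gives
\begin{align}
LF\cdot\Psi_M&\ge\delta^{-2}F'\big(50(1+M+M^2|w|^2)-(2/s+M)(s+M|w|^2)\big)\nonumber\\
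&\ge40\,\delta^{-2}(1+M)F'.\label{surplus}
\end{align}
On $\{1<s\le4\}$ both $S(\Psi_M)$ and $b\cdot\Psi_M$ are at least $-C\delta^{-2}(s-1)^{-C}$, with $C$ independent of $\delta$. Take
\[
F'=\kappa s^{-2}\exp\int_s^\infty M .
\]
This grows like $e^{1/(s-1)}$ as $s\to1$. So we can fix $\kappa$, independently of $\delta$, such that $F'\ge C(s-1)^{-C}$ on $(1,4]$. For $s\ge4$ we have $F=-\kappa\delta^2/r^2$. We cut this function off where $r_0/2\le r\le r_0$, at a cost $O(\kappa\delta^2)$. Now fix $\delta$ small. Put $\Theta=F'(\min(s,4))$ near $Z$, and $\Theta=F'(4)$ elsewhere. Then on $\{s>1\}$,
\begin{equation}\label{macro}
S(\Psi_M)+LF\cdot\Psi_M\ge c\,\Theta,\qquad b\cdot\Psi_M+LF\cdot\Psi_M\ge c\,\Theta ,
\end{equation}
for some $c>0$. The compact set in the statement is the set of values of $G$ on $\{s\ge1\}$.

Put $\varsigma=(\log\eps)^{-2}$. We modify $F$ for $s\le1+4\varsigma$, multiplying $F''/F'$ by a cutoff, so that $F'$ is a constant $\tau$ for $s\le1+3\varsigma$. Then $F$ extends smoothly across $Z$. Since $\tau\ge c\,e^{1/(4\varsigma)}$, it exceeds every power of $1/\eps$ when $\eps$ is small. With $\Theta$ redefined accordingly, (\ref{surplus}) and (\ref{macro}) persist on $\{s\ge1+\varsigma\}$. There each derivative of $F$ of positive order is $O(\varsigma^{-C})\Theta$.

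\smallskip
{\it Step 2: the region $s\ge1+\varsigma$.} Let $A_0$ be the tensor (\ref{A0}) of $\Psi_M$, and let $\eta$ be the form of $\Psi_M$. The tensors constructed below, and their derivatives in $(x,y)$, are bounded by powers of $1/\varsigma$. We absorb such powers in the symbol $O$.

We have $\Div=\eps^{-1}\Div_y+\Div_x$, and $\Div_yA_0=0$ on $\Sigma_0$. The vector $e=\Div_xA_0-A_0\eta$ has mean $\Div\Psi_M-\Psi_M\eta=0$. Its image under $p$ is
\[
(pe)^a=(\partial_{\bar k}-\eta_{\bar k})\big(\mathcal A^{ab}\,\overline{\Lambda^k_b}\big)-L\phi^a\cdot A_0 ,
\]
where the derivatives act on $x$. The last term is real. The first is a combination of the vector fields $(\mathcal A^{ab})_a$ and their $x$-derivatives, with coefficients independent of $y$. These fields are tangent and divergence-free. So Proposition \ref{cell} c) gives a tangent Hermitian $B$ with divergence $-pe$.

The remainder $e-\Lambda pe$ is slow and has mean zero. Write it as $\sum e_l\xi_l$ in a frame of $\ker p$, and choose tangent fields $V_l$ with divergence $-e_l$. The tangent Hermitian tensor
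\[
A_1=\Lambda B\Lambda^*+\sum_l\big(\xi_l\otimes\overline{\Lambda\bar V_l}+\Lambda\bar V_l\otimes\bar\xi_l\big)
\]
satisfies $\Div_yA_1=-e$ on $\Sigma_0$. We choose the $V_l$ by a fixed linear operator, so $A_1$ does not depend on the frame. For $A=A_0+\eps A_1$ we obtain, near $\Sigma_0$,
\begin{equation}\label{div}
\Div A=A\eta+\eps e'+\eps^{-1}He'',\qquad e',e''=O(1).
\end{equation}
By (\ref{levi}), $Lh\cdot A=O(1)+\eps^{-2}H\,O(1)$. Fix a tangent tensor $A_*$ with $\nabla^2H\cdot A_*=1$, and subtract from $A$ the multiple of $A_*$ which makes $Lh\cdot A$ vanish. The correction has the form $\eps^2A_2+HA_3$, with $A_2,A_3$ tangent and $O(1)$. Since $\Div(HA_3)=H\Div A_3$, the form of (\ref{div}) is preserved.

Now $A$ is a Levi-null metric over this region, uniformly positive on $\ker\partial h$. Both $\Div A$ and $A\eta$ are tangent. After projecting, we may assume that $e'$ and $e''$ are tangent too. Take the divergence of (\ref{div}), and use $H=t_\eps\le\eps^3$ on $\Sigma$. We get
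\[
S(A)=(\Re i\partial\eta-\sigma)\cdot A_0+\Re\Div_ye'+O(\eps)\quad\hbox{on }\Sigma .
\]
The term $\Div_ye'$ has mean zero on $\Sigma_0$. Therefore
\[
S(A)+LF\cdot A=\Phi+O(\eps)\Theta,\qquad\bar\Phi=S(\Psi_M)+LF\cdot\Psi_M\ge c\,\Theta .
\]
Solve (\ref{corr}) for this $\Phi$. Put $f_1=F+\eps^2\chi(s)W$, where $\chi=1$ for $s\ge1+3\varsigma$ and $\chi=0$ for $s\le1+2\varsigma$. Then
\[
S(A)+Lf_1\cdot A=\chi\bar\Phi+(1-\chi)\Phi+O(\eps)\Theta .
\]
The difference $A_0-\Psi_M$ is bounded independently of $M$. So (\ref{trace}) gives $Ls\cdot A_0\ge c\,\varsigma^{-2}$ on $\{1+\varsigma\le s\le1+3\varsigma\}$. Hence $\Phi\ge\tau=\Theta$ there. It follows that $S(A)+Lf_1\cdot A>0$ on $\Sigma\cap\{s\ge1+\varsigma\}$. The same argument with $\Phi=(b+LF)\cdot A_0$ gives $f$.

\smallskip
{\it Step 3: the region $s\le1+2\varsigma$.} Let $E$ be any hyperplane at a point with $s\le2$, and let $y\in\Sigma_0$. The form $\nabla^2H$ is indefinite on $E$, so it has zero trace against some positive definite tensor on $E$. Add a large multiple of $\Pi_V$ with $V=E\cap\ker p$. This keeps the trace zero and, by (\ref{trace}), makes the pairing with $Ls$ positive.

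These conditions are convex in the tensor, and they can be maintained when the data vary slightly. By a partition of unity we obtain such a tensor as a smooth function of $x$, of $E$, and of a form close to the compact set of forms $\nabla^2H$. Evaluate it at $E=\ker\partial h$ and at the form $\eps^2Lh$. This gives a Levi-null metric over $\{s\le2\}$, uniformly positive, whose pairing with $Ls$ is bounded below. By (\ref{sard}) its first two derivatives on $\Sigma$ are $O(\eps^{-C})$.

Join it to the metric of Step 2 by a convex combination on $\{1+\varsigma\le s\le1+2\varsigma\}$. On $\Sigma\cap\{s\le1+2\varsigma\}$ the result satisfies
\[
S(A)\ge-\eps^{-C},\qquad b\cdot A\ge-\eps^{-C},\qquad Ls\cdot A\ge c .
\]
Here $Lf_1=Lf=\tau Ls$, and $\tau$ exceeds every power of $1/\eps$. So both inequalities hold. \eproof

\section{Existence of the metric}

In this section we prove that (B) implies (A). We first normalize $\beta$.

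\begin{lemma}\label{gauge}
Assume (B) and $[\beta]\ne0$. After adding some $i\dbar v$ to $\alpha$, the form $\beta$ is indefinite everywhere and has rank at least 5 on $\ker p$. Near $Z$ it has at least two eigenvalues of each sign on $\ker p$.
\end{lemma}

\bproof Since $\beta$ has degree zero, we may assume $\beta\cdot\Psi=0$. It is not identically zero, so it is indefinite on some closed ball. Apply Lemma \ref{runge} to the operator $w\mapsto Lw\cdot\Psi$ and the interior of this ball. Trace-free Hermitian forms have dimension $n^2-1>2n$. So by Sard's theorem a small change makes $\beta$ nonzero and trace-free outside the ball. Now $\beta$ is indefinite everywhere. Hermitian forms of corank $c$ have codimension $c^2$. So after a further generic change the rank is at least $n-\sqrt{2n}>111$ everywhere. Fix a metric with respect to which $\beta$ is trace-free.

We choose successively real functions $u_1,\dots,u_6$ vanishing on $Z$, such that the $\partial u_j$ are independent on $\ker p$ along $Z$. At each step the differential must avoid a subbundle of real rank at most 108 over $Z$. Its projection to the conormal bundle has dimension at most 206. A generic section of the conormal bundle misses it, because $98+206<2n$. Put
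\[
Q=u_1^2+u_2^2+u_3^2-c\,(u_4^2+u_5^2+u_6^2),
\]
where the positive function $c$ makes $LQ$ trace-free along $Z$. For a large constant $\kappa$, the form $\beta+\kappa LQ$ has at least three eigenvalues of each sign on $\ker p$ along $Z$.

Add $L(\kappa\chi Q)$ to $\beta$, where $\chi$ is a cutoff function of $R^{-1}\log r$, equal to 1 for $r\le e^{-2R}$ and to 0 for $r\ge e^{-R}$. Then $L(\chi Q)=\chi LQ+O(1/R)$. For large $R$, the new form is close, on the support of $\chi$, to the compact family of forms $\beta+s\kappa LQ$ at points of $Z$, with $0\le s\le1$. These are trace-free and have rank at least 105. So the new $\beta$ is indefinite, and its rank on $\ker p$ is at least 5. At points near $Z$, the space $\ker p$ is close to a hyperplane in the corresponding space on $Z$. This gives the last assertion. \eproof

\noindent{\it End of the proof of Theorem \ref{lee}: } Normalize $\alpha$ as in Lemma \ref{gauge}. By duality there is a real $\partial\dbar$-closed form on which $\beta$ has degree one. Adding small multiples of it to the metric in (B), we get Gauduchon metrics $\Psi_\pm$ with $\int S(\Psi_\pm)>0$ and $\pm\int\beta\cdot\Psi_\pm>0$. Solve two linear elliptic equations for each of them, and make a conformal change. We may then assume that, everywhere,
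\begin{equation}\label{pm}
S(\Psi_\pm)>0,\qquad\pm(\beta+Lw_\pm)\cdot\Psi_\pm>0
\end{equation}
for some functions $w_\pm$.

Let $X^-$ be the set where $\beta|_{\ker p}$ has at most one positive eigenvalue, and $X^+$ the set where it has at most one negative eigenvalue. By Lemma \ref{gauge} these sets are compact and disjoint, and they miss $Z$. Since $\beta$ is indefinite, there is a metric $\Psi'$ with $\beta\cdot\Psi'>0$ on $X^-$ and $\beta\cdot\Psi'<0$ on $X^+$. Let $\mathcal G$ contain the matrices of $\Psi'$ near $X^-\cup X^+$, and the sets given by Proposition \ref{transfer} for (\ref{pm}). Fix the corresponding function $H$.

\smallskip
{\it The phase near $\Sigma$.} Let $A_0'$ be the tensor (\ref{A0}) of $\Psi'$. By (\ref{corr}) there is a smooth function $W$ on $X\times T^{50}$ such that $\beta_1=\beta+\nabla^2W$ satisfies
\[
\beta_1\cdot A_0'=\beta\cdot\Psi'\quad\hbox{on }(X^-\cup X^+)\times\Sigma_0 .
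\]
We claim the following.

\smallskip\noindent
(I) For $y\in\Sigma_0$, every nontrivial linear combination of $\beta_1$ and $\nabla^2H$ is indefinite of rank at least 3 on $E$. Here $E=\ker(dH\circ p)$ if $x\notin Z$, and $E$ may be any hyperplane if $x$ is near $Z$.

\smallskip
This is known for $\nabla^2H$, so consider $\beta_1+s\nabla^2H$. On slow vectors it equals $\beta$, so its rank on $E$ is at least 3. Outside $X^-\cup X^+$ it has two slow eigenvalues of each sign, so it is indefinite on $E$. On $X^-$ it is negative on some slow vector, while its pairing with $A_0'$ is positive. The case of $X^+$ is symmetric. This proves (I).

\smallskip
{\it The phase away from $\Sigma$.} Let $k$ be a smooth function on $X$, equal to a large constant $k_0$ on $X^-$ and to $-k_0$ on $X^+$. Put $N=-\nabla^2H$ on $\{H\ge-\mu\}$, or $N=\nabla^2H$ on $\{H\le\mu\}$. In each case $N$ has at least 4 positive eigenvalues.

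\smallskip\noindent
(II) On every hyperplane, $\beta_1+kN$ has rank at least 3, and $r_1N+r_2(\beta_1+kN)$ has a positive direction for all $(r_1,r_2)\ne0$ with $r_1\ge0$.

\smallskip
The rank is again seen on slow vectors. For the rest it suffices to find two positive eigenvalues. This is clear if $r_2=0$. If $r_2\ne0$, slow vectors provide them unless $r_2>0$ and $x\in X^-$, or $r_2<0$ and $x\in X^+$. In these two cases $r_2k=|r_2|k_0$. For large $k_0$ the form is then positive on a plane on which $N$ is positive, and $k_0$ can be chosen uniformly by compactness. This proves (II).

\smallskip
{\it Conclusion.} Properties (I) and (II) are open, and they hold on compact sets of parameters. So they persist under errors of size $O(\eps)$. Fix $\eps$ so small that this is the case and that Proposition \ref{transfer} applies to both signs in (\ref{pm}). Then $\Sigma$ satisfies the hypotheses of Proposition \ref{wall}.

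Choose $\delta_0>0$ so small that the levels of $h$ in $[-\delta_0,\delta_0]$ are regular and (I) persists on them. Define
\[
v=\eps^2W+g_0(h)-\eps^2k\,g_1(h).
\]
Here $g_0(h)=\lambda h$ and $g_1(h)=0$ for $|h|\le\delta_0/4$. For $|h|\ge\delta_0/2$ the function $g_0$ is locally constant and $g_1(h)=|h|$. We also require $0\le g_1(h)\le|h|$. For large $\lambda$, Proposition \ref{wall} with $v_1=\eps^2W$ gives a semipositive solution of
\begin{equation}\label{final}
\dbar\Psi=(\alpha+i\dbar v)\wedge\Psi
\end{equation}
on $X$, which is definite along $\Sigma$.

Let $K$ be the set where no semipositive solution of (\ref{final}) is definite, and suppose that it is not empty. The function $u=-\eps^2|h|$ attains its maximum on $K$ at a point $x\notin\Sigma$.

If $|h(x)|\le\delta_0$, then $du(x)\ne0$. On $\ker\partial h$ the form $\beta_v$ equals $\beta_1+O(\eps)$ plus a multiple of $Lh$, where the error does not depend on $\lambda$ or $\delta_0$. So $(\beta_v,u)$ is admissible on $\ker\partial u$ by (I).

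If $|h(x)|>\delta_0$, then $Lu=N+O(\eps)$ and $\beta_v=\beta_1+kN+O(\eps)$. So $(\beta_v,u)$ is admissible on every hyperplane by (II).

In both cases Lemma \ref{bump} and the argument following it give a contradiction. So $K$ is empty and (\ref{final}) has a positive solution. This proves Theorem \ref{lee}, and with it Theorem \ref{main}. \eproof

\section{Deformations and balanced manifolds}

The unstable examples of \cite{FG} have trivial canonical bundle and are balanced. In large dimension instability can occur only in case i) of Theorem \ref{main}.

\begin{corollary}
Let $n\ge160$, and let $X$ have a CYT metric whose Lee form is not closed. Then every sufficiently small deformation of $X$ admits a CYT metric.
\end{corollary}

\bproof Let $\alpha$ be the form $\eta$ of the given metric. The proof of Theorem \ref{main} shows that the Lee form would be closed if $[\beta]=0$. So $[\beta]\ne0$ and (B) holds. As in Section 6, there are Gauduchon metrics $\Psi_\pm$ with $\int S(\Psi_\pm)>0$ and $\pm\int\beta\cdot\Psi_\pm>0$.

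In a smooth family of complex structures the Chern-Ricci forms of a smooth family of metrics are exact. Their primitives can be chosen smoothly, so $\alpha$ extends to a smooth family of canonical forms. The metrics $\Psi_\pm$ extend to smooth families of Gauduchon metrics, since the Gauduchon factor spans the one-dimensional kernel of an elliptic operator. The four inequalities persist. In particular $[\beta]\ne0$ on the nearby manifolds, and a convex combination of $\Psi_+$ and $\Psi_-$ gives $\beta$ degree zero. By concavity it satisfies (B). \eproof

On a balanced manifold the criterion is cohomological.

\begin{corollary}
Let $X$ be balanced, with $n\ge160$, $b_1(X)=0$, $c_1(X)=0$ in real cohomology, and $c_1^{BC}(X)\ne0$. Then $X$ admits a CYT metric if and only if the conjugate Chern class is not a real multiple of $c_1^{BC}(X)$.
\end{corollary}

\bproof Let $\alpha$ be canonical. Both $[\sigma]$ and $[\beta]$ are nonzero. If they are proportional, then $\int\beta\cdot\Psi=0$ implies $\int S(\Psi)=-\int|\eta|^2\le0$ for a Gauduchon metric, so (B) fails.

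Otherwise there is a real $\partial\dbar$-closed form $\dot\Psi$ with $\int\beta\cdot\dot\Psi=0$ and $\int\sigma\cdot\dot\Psi=-1$. Let $\Psi$ be balanced. The exact forms $\sigma$ and $\beta$ have degree zero for $\Psi$, and $\int S(\Psi+t\dot\Psi)=t-O(t^2)$. So (B) holds for small $t>0$. \eproof

Balanced manifolds with $c_1=0$ and non-torsion canonical bundle exist in arbitrarily large dimension \cite{GP}.

\begin{remark}
The canonical connection $\nabla^t$ of \cite{Ga2} has Ricci form $\rho+\frac{1-t}{2}\,i\,d(\eta-\bar\eta)$. A conformal change by $e^f$ adds $-(1+(n-1)t)Lf$ to it. So for $t\ne1$ and $t\ne-1/(n-1)$, Theorem \ref{lee} applied to $\frac{2}{1-t}\alpha$, with $\alpha$ canonical, gives the corresponding criterion for $\nabla^t$ to be Ricci-flat.
\end{remark}

\begin{remark}
The bound 160 comes from general position for the map $\phi$, and we have not tried to optimize it. The method needs many slow directions and does not reach threefolds. We expect Theorem \ref{lee} to hold for all $n\ge3$, but we have no proof of this. The construction says nothing about CYT metrics which are also pluriclosed.
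\end{remark}

\end{document}
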